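\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\fg}{\mathsf{g}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
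\DeclareMathOperator*{\osc}{osc}

\title[Error estimates for degenerate and nonlocal MFGs]{On the rate of convergence of semi-Lagrangian schemes for degenerate and nonlocal Mean Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove error estimates for a fully discrete semi-Lagrangian approximation of Mean Field Games driven by an arbitrary L\'evy process. The diffusion may be local, nonlocal or mixed, and degenerate in any way. The dimension and the time horizon are arbitrary, and the value function may have shocks. For smoothing Lasry--Lions monotone couplings and bounded initial densities, the error with time step $h$ and grid size $\rho$ is $O(h\log\frac1h+\rho/\sqrt h)$. This holds for the value function in the maximum norm and for the distribution of agents in the Kantorovich--Rubinstein metric. Apart from the logarithm, neither term can be improved. The accuracy is reached after $O(\log\frac1h)$ damped fixed point iterations.
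\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the accuracy of numerical methods for the Mean Field Game (MFG) system
\begin{equation}\label{MFG}
\begin{cases}
-u_t-\cL u+H(x,Du)=F(x,m(t)) &\text{in }(0,T)\times\rd,\\
m_t-\cL^*m-\dv\big(mH_p(x,Du)\big)=0 &\text{in }(0,T)\times\rd,\\
u(T,x)=G(x,m(T)),\quad m(0)=m_0 &\text{in }\rd,
\end{cases}
\end{equation}
where $\cL$ generates an arbitrary L\'evy process $Z$,
\begin{equation}\label{levy}
\cL\phi(x)=b_0\cdot D\phi+\tr(\Sigma D^2\phi)+\int_{|z|>0}\big[\phi(x+z)-\phi(x)-\mathbf 1_{|z|<1}z\cdot D\phi(x)\big]\,d\nu(z).
\end{equation}
A typical agent steers $dX_t=-\alpha_t\,dt+dZ_t$. The Hamilton--Jacobi--Bellman (HJB) equation determines its value function $u$, and the Fokker--Planck--Kolmogorov (FPK) equation determines the distribution $m$ of all agents \cite{LL,HMC}. We put no lower bound on $\Sigma$ or $\nu$. Thus \eqref{levy} includes fractional Laplacians of every order, tempered and one-sided jumps, atomic L\'evy measures, and degenerate Brownian noise. In general $Du$ is then discontinuous, and so is the drift in the FPK equation.

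The first numerical analysis of nonlocal MFGs is due to Chowdhury, Ersland and Jakobsen \cite{CEJ}. They extended the semi-Lagrangian (SL) schemes of Carlini and Silva \cite{CS14,CS15} and proved convergence by compactness, for degenerate equations when $d=1$ and for nondegenerate ones in any dimension. They observed an error of order $h$ in a numerical test, but proved no rate. Convergence without a rate is also known for $\cL=0$ in all dimensions \cite{HS,CSZ,CCS}.

Known rates concern two other situations. For nondegenerate local diffusions, parabolic or elliptic regularity gives error bounds for finite differences \cite{BLP}, finite elements \cite{OS,Berry} and time discretisations \cite{DNTW}. For $\cL=0$, M\'esz\'aros and Osborne \cite{MO} obtain order one in time for a particle method. They assume displacement monotonicity, which rules out shocks. Under Lasry--Lions monotonicity, the closest results we know are on the vanishing viscosity limit \cite{TZ,CG}. With viscosity $\epsilon$, Ciampa and Goffi \cite{CG} get the rate $\epsilon^{1/2}$ for $u$ under a strengthened monotonicity condition, and $\epsilon^{1/8}$ for $m$ if moreover $D^2u$ is bounded. To our knowledge there is no earlier error estimate for a discretisation of \eqref{MFG} with a nonlocal or a nonzero degenerate diffusion.

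\subsection*{Our contributions}\
\smallskip

{\bf A. Error estimate.} We study an SL scheme whose FPK part is the exact dual of its HJB part. For every operator \eqref{levy} and every $d$ and $T$ we prove that
\[
\max_k\Big\{\|U_k-u(t_k)\|_{\ell^\infty}+d_0\big(\mu_k,m(t_k)\big)\Big\}\le C\Big(h\log\frac1h+\frac{\rho}{\sqrt h}\Big),
\]
where $(U,\mu)$ is the numerical solution. With $\rho=h^{3/2}$ the method is of order one up to a logarithm. We need no strict monotonicity, no moments, and no assumption on the solution. The constant depends on $\cL$ only through its norm as a map from $C^2_b$ to $C_b$. See Theorem \ref{thm:main}, which also accounts for inexact jumps, controls and solvers.
\smallskip

{\bf B. Analysis.} The usual monotonicity argument bounds a quadratic expression by the consistency error, so it loses a square root. In the degenerate case it also gives no direct control of $m$. We deal with these problems in three steps.
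\begin{enumerate}
\item (Dependence on the cost) Let the cost depend linearly on a parameter $\lambda$. Then $u$ is jointly semiconcave in $(x,\lambda)$. The $2\times2$ minors of its shifted Hessian bound all second variations by the Jacobian of the optimal flow, and this Jacobian is integrable. Hence optimal paths are Lipschitz in $\lambda$ in the mean, whatever the noise (Theorem \ref{thm:key}).
\item (Time discretisation) We deform the continuous problem into a splitting method by changing the clock on which the control acts. The error in the mean value is $O(h)$. A martingale estimate shows that it changes by only $O(h\lambda\log\frac1\lambda)$ when the cost changes by $\lambda$ (Theorem \ref{thm:split}). Since $m$ is the derivative of the mean value with respect to the cost, no square root is lost.
\item (Space discretisation) We trap the scheme between two problems in continuous space with translation invariant noise (Theorem \ref{thm:space}). This avoids density bounds for the discrete FPK equation, which is what restricts the degenerate results of \cite{CEJ} to $d=1$.
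\end{enumerate}
Several ingredients are borrowed. The use of semiconcavity for $L^1$ estimates is due to Lin and Tadmor \cite{LT}, and differentiation in a parameter along the adjoint flow to Evans \cite{Evans}. Jacobians of expanding flows are studied in \cite{LS}. Lemma \ref{lem:var} is modelled on the $H^1$--BMO inequality for martingales \cite{Garsia}, and we use Krylov's regularisation argument \cite{Krylov}.
\smallskip

{\bf C. Solving the scheme.} The computations in \cite{CEJ} use a damped fixed point iteration. For small enough damping parameter, this iteration reaches the accuracy above in $O(\log\frac1h)$ steps (Theorem \ref{thm:iter}). As in \cite{Perrin}, the Lyapunov function is the optimality gap. For linear convergence in nondegenerate potential games, see \cite{LP}.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} contains assumptions and standard facts, Section \ref{sec:scheme} the scheme, and Section \ref{sec:results} the main results with a discussion of their sharpness and limits. The three steps above are carried out in Sections \ref{sec:cost}, \ref{sec:split} and \ref{sec:space}. They are combined in Section \ref{sec:proof}.

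\section{Assumptions and Preliminaries}\label{sec:prelim}

We write $\|\phi\|_0=\sup|\phi|$ and $\|\phi\|_{C^j}=\max_{i\le j}\|D^i\phi\|_0$. A function $v$ is $\Lambda$-semiconcave if $v-\frac\Lambda2|x|^2$ is concave. By $\varrho_r$ we denote a standard mollifier supported in the ball $B_r$. On the set $P(\rd)$ of probability measures we use the metrics
\[
d_0(\mu,\mu')=\sup_{\|\phi\|_{C^1}\le1}\int\phi\,d(\mu-\mu'),\qquad
d_*(\mu,\mu')=\sup_{\|\phi\|_{C^2}\le1}\int\phi\,d(\mu-\mu')\le d_0(\mu,\mu').
\]
For random vectors, $d_*$ is applied to their laws. For flows of measures, $\dd(\mu,\mu')$ is the supremum of $d_0$ over all times at which both flows are defined. The following assumptions are in force throughout.

\begin{description}
\item[($\nu$0)] (L\'evy condition) $\Sigma\ge0$, $\nu\geq0$ and $\int1\wedge|z|^2\,d\nu<\infty$. Hence $\|\cL\phi\|_0\le C_{\cL}\|\phi\|_{C^2}$ for some $C_\cL$.
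\item[(H)] (Hamiltonian) $H$ is smooth, and $H$ and its derivatives are bounded on $\rd\times B_R$ for each $R$. Moreover $|H_x|\le C_H$ and $C_H^{-1}I\le H_{pp}\le C_HI$.
\item[(F1)] (Bounds) $\|F(\cdot,\mu)\|_{C^3}+\|G(\cdot,\mu)\|_{C^2}\le C_F$ for all $\mu\in P(\rd)$.
\item[(F2)] (Lipschitz continuity) For all $\mu,\mu'\in P(\rd)$,
\[
\|F(\cdot,\mu)-F(\cdot,\mu')\|_{C^1}\le C_Fd_*(\mu,\mu'),\qquad \|G(\cdot,\mu)-G(\cdot,\mu')\|_{C^1}\le C_Fd_0(\mu,\mu').
\]
\item[(F3)] (Monotonicity) $\int(F(x,\mu)-F(x,\mu'))\,d(\mu-\mu')\ge0$ for all $\mu,\mu'$, and the same holds for $G$.
\item[(M)] (Initial condition) $m_0$ is a probability density, and $m_0\le\omega$ for some positive $\omega\in C^1\cap L^1$ with $|D\omega|\le\omega$.
\end{description}

\begin{remark}
Condition (M) holds when $\sum_{j\in\zd}\|m_0\|_{L^\infty(j+[0,1]^d)}<\infty$: take for $\omega$ a weighted sum of translates of $e^{-\sqrt{1+|x|^2}}$. In particular it holds for bounded densities with compact support. Conditions (F1)--(F3) hold for $F(x,\mu)=f(x)+\int k(x,y)\,d\mu(y)$ if $f,k\in C^3_b$ and the symmetric part of $k$ is a positive semidefinite kernel. The game need not have a potential.
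\end{remark}

Constants $C$ depend only on $d,T,H,C_\cL,C_F,\|\omega\|_{L^1}$, and on the bound $K$ when one is given. The Lagrangian $L(x,\alpha)=\sup_p\{p\cdot\alpha-H(x,p)\}$ is smooth with bounded derivatives on $\rd\times B_R$. It satisfies $|L_x|\le C_H$ and $L\ge C^{-1}|\alpha|^2-C$.

\begin{definition}
Let $\alpha(t,x)$ be bounded and measurable. We say that $m\in C([0,T],P(\rd))$ solves the FPK equation with control $\alpha$ if $m(t)$ has a density for a.e.\ $t$, and
\begin{equation}\label{FPK}
\int\phi\,dm(t)-\int\phi\,dm_0=\int_0^t\!\!\int(\cL\phi-\alpha\cdot D\phi)\,dm(s)\,ds
\end{equation}
for all $\phi\in C_c^\infty(\rd)$ and $t\in[0,T]$. A solution of \eqref{MFG} is a pair $(u,m)$ where $u$ is a bounded viscosity solution of the HJB equation and $m$ solves the FPK equation with control $H_p(x,Du)$.
\end{definition}

By cut-off and mollification, \eqref{FPK} extends to $\phi\in C^2_b$. With the extra term $\phi_t$, it extends to functions that are Lipschitz in time with values in $C^3_b$. In particular,
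\begin{equation}\label{timereg}
d_*(m(t),m(s))\le(C_\cL+\|\alpha\|_0)|t-s|.
\end{equation}

It is convenient to treat running and terminal costs together. A \emph{cost} is an expression
\[
\ff=f(t,x)\,dt+\sum_ig_i(x)\,\delta_{\tau_i}(dt),
\]
where the sum is finite, $\tau_i\in[0,T]$, $g_i\in C^2_b$, and $t\mapsto f(t)$ is bounded in $C^2_b$ and piecewise continuous in $C_b$. We set
\[
\nn{\ff}_j=\int_0^T\|f(t)\|_{C^j}\,dt+\sum_i\|g_i\|_{C^j},\qquad
\la\ff,m\ra=\int_0^T\!\!\int f\,dm(t)\,dt+\sum_i\int g_i\,dm(\tau_i).
\]
The value function and the \emph{mean value} of $\ff$ are
\begin{equation}\label{value}
u[\ff](t,x)=\inf_\alpha\E\Big[\int_t^TL(X_s,\alpha_s)\,ds+\int_{[t,T]}\ff(ds,X_s)\Big],\qquad V(\ff)=\int u[\ff](0)\,dm_0.
\end{equation}
Here $X_s=x-\int_t^s\alpha+Z_s-Z_t$, and $\alpha$ is bounded and progressively measurable. The filtration also carries an independent Brownian motion. The cost generated by a flow $\mu$ is
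\[
\ff[\mu]=F(\cdot,\mu(t))\,dt+G(\cdot,\mu(T))\,\delta_T .
\]

All differentiations will be done in \emph{regular problems}
\begin{equation}\label{reg}
u_t+\cL_\epsilon u-b(t)H(x,Du)+f(t,x)=0,\qquad u(T)=0 .
\end{equation}
Here $\cL_\epsilon=\cL+\epsilon\Delta$ with $\epsilon\in(0,1]$, the \emph{clock} $b\ge0$ is piecewise constant with $\int_0^Tb=T$, and $f$ is piecewise constant in time with values in $C_b^\infty$. Let $Z^\epsilon$ be the L\'evy process generated by $\cL_\epsilon$. The optimal drift, the optimal process and its generator are
\[
B=-bH_p(x,Du),\qquad dX_t=B(t,X_t)\,dt+dZ^\epsilon_t,\qquad \cA=\partial_t+\cL_\epsilon+B\cdot D .
\]
The following facts are standard.

\begin{lemma}\label{lem:std}
(a) Let $\nn f_2\le K$. Then \eqref{reg} has a unique solution that is continuous and piecewise $C^1$ in $t$ and bounded together with all its $x$-derivatives. If $b$ and $f$ are affine in a parameter, then $u$ is smooth in that parameter, with bounded derivatives. We have
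\begin{equation}\label{adjoint}
\cA Du=bH_x-Df,\qquad |Du|\le C,\qquad D^2u\le CI .
\end{equation}
Moreover $u$ is the value function for the dynamics $dX=-b\alpha\,dt+dZ^\epsilon$ and the running cost $bL+f$.

(b) Let $\nn\ff_2\le K$. Approximate $\ff$ by mollifying in $x$, averaging $f$ over short time intervals, and spreading each $\delta_{\tau_i}$ over $[\tau_i,\tau_i+r)$, or over $[T-r,T)$ if $\tau_i=T$. Take $b=1$ and let $\epsilon$ and the other approximation parameters tend to $0$. Then the solutions $u^n(t)$ of \eqref{reg} converge uniformly to $u[\ff](t)$ for each $t<T$, and $Du^n\to Du[\ff]$ a.e. Between the times $\tau_i$, the function $u[\ff]$ solves $-u_t-\cL u+H(x,Du)=f$ in the viscosity sense and in distributions. In particular, $u[\ff[\mu]]$ is the unique bounded viscosity solution of the HJB equation in \eqref{MFG} with $m=\mu$.
\end{lemma}

\begin{proof}
(a) Truncate $H$ for large $p$. Since $\|De^{t\cL_\epsilon}\phi\|_0\le C(\epsilon t)^{-1/2}\|\phi\|_0$, Duhamel's formula and the contraction principle give a smooth solution with smooth dependence on parameters, cf.\ \cite{EJ}. The identity in \eqref{adjoint} gives $|Du|\le TC_H+K$, so the truncation is inactive. The bound on $D^2u$ is Step 1 in the proof of Theorem \ref{thm:key} with $\phi=0$. The control formula follows by verification, and the optimal feedback $H_p(x,Du)$ is bounded by $C$.

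(b) For controls bounded by any fixed constant, the expected costs converge uniformly in the control and in $x$. Indeed, the data are Lipschitz in $x$ and $Z$ is stochastically continuous. By (a), the infima do not depend on this constant once it is large. So $u^n\to u[\ff]$. Uniform semiconcavity gives a.e.\ convergence of the gradients, and we can pass to the limit in both senses. Uniqueness is the comparison principle for bounded viscosity solutions, see \cite{JK,BI}.
\end{proof}

\section{Discretisation of the MFG system}\label{sec:scheme}

\subsection{SL approximation of the HJB equation}
Let $h=T/N\le\frac14$, $t_k=kh$, and $x_i=i\rho$ for $i\in\zd$. Let $I[v]=\sum_iv(x_i)\beta_i$ denote multilinear interpolation. The controls belong to $\mathbb A=\kappa\zd$ for some $\kappa>0$, or to $\mathbb A=\rd$, in which case we put $\kappa=0$. The increment $Z_h$ is replaced by a random vector $\xi$. Define
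\[
P^\xi v(x)=\E\,v(x+\xi),\qquad T_hv(x)=\min_{\alpha\in\mathbb A}\Big\{hL\big(x-\tfrac h2\alpha,\alpha\big)+v(x-h\alpha)\Big\}.
\]
For a \emph{grid cost} $\fg=\sum_{k=0}^Ng_k\delta_{t_k}$, the scheme for $U=U[\fg]$ is
\begin{equation}\label{SL}
U_N(x_i)=g_N(x_i),\qquad U_k(x_i)=g_k(x_i)+T_hP^\xi I[U_{k+1}](x_i),\quad k<N.
\end{equation}
The discrete mean value is $V_h(\fg)=\int I[U_0]\,dm_0$. The resolution in all variables except time is measured by
\begin{equation}\label{eta}
\eta^2:=\frac{\rho^2}h+\kappa^2+\frac{d_*(\xi,Z_h)}h,
\end{equation}
and we always assume $\eta\le1$.

\begin{remark}\label{rem:xi}
(a) The basic choice is $\mathbf P(\xi=x_j)=\E\beta_j(Z_h)$. Then $d_*(\xi,Z_h)\le d\rho^2$, and $P^\xi$ is a discrete convolution.

(b) One may first replace the compensated jumps of size less than $r$ by an independent centred vector with no larger variance, in the spirit of \cite{AR,CJ,CEJ}. By Taylor's formula this adds at most $\int_{|z|<r}|z|^2d\nu$ to $\eta^2$.
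\end{remark}

\subsection{Dual SL discretisation of the FPK equation}
A bounded feedback $\alpha_{k,i}\in\mathbb A$ generates probability measures $\mu_k=(\mu_{k,j})_j$ on the grid and a control cost $c$:
\begin{equation}\label{dual}
\begin{gathered}
\mu_{0,j}=\int\beta_j\,dm_0,\qquad \mu_{k+1,j}=\sum_i\mu_{k,i}\,\E\beta_j(x_i-h\alpha_{k,i}+\xi),\\
c=h\sum_{k<N}\sum_iL\big(x_i-\tfrac h2\alpha_{k,i},\alpha_{k,i}\big)\mu_{k,i}.
\end{gathered}
\end{equation}
Let $\cK_h$ be the convex hull of all such pairs $(\mu,c)$. Multiplying \eqref{SL} by $\mu_{k,i}$ and summing, we get
\begin{equation}\label{dverif}
V_h(\fg)\le c+\la\fg,\mu\ra\qquad\text{for all }(\mu,c)\in\cK_h\text{ and all grid costs }\fg.
\end{equation}
Equality holds if $\alpha_{k,i}$ are minimisers in \eqref{SL}. Such a pair is called a \emph{best response} to $\fg$; it need not be unique. Randomised feedbacks may be included in $\cK_h$, since only convexity and \eqref{dverif} are used.

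\subsection{Discretisation of the coupled system}
For $(\mu,c)\in\cK_h$ let
\[
\fg[\mu]=\sum_{k<N}hF(\cdot,\mu_k)\,\delta_{t_k}+G(\cdot,\mu_N)\,\delta_T,\qquad
\Gamma(\mu,c)=c+\la\fg[\mu],\mu\ra-V_h(\fg[\mu])\ge0 .
\]
The \emph{gap} $\Gamma$ is obtained from one solve of \eqref{SL}. The discrete MFG system is the equation $\Gamma(\mu,c)=0$, which describes the equilibria of a game with discrete time and states, cf.\ \cite{HS}. We solve it approximately by the iteration
\begin{equation}\label{iter}
(\mu^{n+1},c^{n+1})=(1-\theta)(\mu^n,c^n)+\theta(\hat\mu^n,\hat c^n),
\end{equation}
where $(\hat\mu^n,\hat c^n)$ is any best response to $\fg[\mu^n]$ and $(\mu^0,c^0)$ is generated by $\alpha\equiv0$.

\section{Convergence to the MFG system}\label{sec:results}

\subsection{Main results}

\begin{thm}[Error estimate]\label{thm:main}
Assume {\rm($\nu$0), (H), (F1)--(F3)} and {\rm(M)}.
\begin{itemize}
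\item[(i)] The MFG system \eqref{MFG} has a unique solution $(u,m)$.
\item[(ii)] For every $(\mu,c)\in\cK_h$, with $U=U[\fg[\mu]]$,
\[
\max_{0\le k\le N}\Big\{\sup_i|U_k(x_i)-u(t_k,x_i)|+d_0\big(\mu_k,m(t_k)\big)\Big\}\le C\Big(h\log\frac1h+\eta+\sqrt{\Gamma(\mu,c)}\Big).
\]
\end{itemize}
\end{thm}

\begin{thm}[Solving the scheme]\label{thm:iter}
Assume {\rm($\nu$0), (H), (F1)--(F3)} and {\rm(M)}. There is $\theta_0\in(0,1)$, independent of $h,\rho,\kappa,\xi$, such that for $0<\theta\le\theta_0$ the iterates \eqref{iter} satisfy
\[
\Gamma(\mu^n,c^n)\le C\Big(1-\frac\theta2\Big)^n+C\Big(h\log\frac1h+\eta\Big)^2 .
\]
\end{thm}

The two theorems give the following result at once.

\begin{corollary}\label{cor}
Take $\xi$ as in Remark \ref{rem:xi}\,(a), $\kappa\le h$, $\theta\le\theta_0$ and $n\ge\frac4\theta\log\frac1h$. Then the error of $(U[\fg[\mu^n]],\mu^n)$, measured as in Theorem \ref{thm:main}, is at most $C(h\log\frac1h+\rho/\sqrt h)$. For $\rho\le h^{3/2}$ it is at most $Ch\log\frac1h$.
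\end{corollary}

\subsection{Sharpness and discussion}
In the two examples below, $d=1$, $H=\frac12p^2$, $G=0$, $\kappa=0$ and $\xi=Z_h$. The cost $F$ does not depend on $m$, so a best response has $\Gamma=0$.

\subsection*{The order $h$ cannot be improved}
Let $\cL=0$ and $\rho=h^2$. Let $F\in C^\infty_b$ satisfy $|F'|\le1$ and $F(x)=x$ on a large interval around $0$. Near $0$, both $u$ and $U$ are affine in $x$, and
\[
u(0,0)=-\frac{T^3}6,\qquad U_0(0)=-\frac{h^3}2\sum_{i<N}i^2=-\frac{T^3}6+\frac{T^2}4h+O(h^2).
\]

\subsection*{The order $\rho/\sqrt h$ cannot be improved}
Let $F=0$, $\rho\le h$, and $\cL=\frac\rho{2h}\partial_x$. Put $s=\frac12\rho\sqrt N$, and take $m_0$ proportional to $e^{-x^2}(1+\cos\frac xs)$. These data satisfy our assumptions uniformly in $h$ and $\rho$. The optimal control is $0$. So $m(T)$ is a translate of $m_0$, while $\mu_N$ is the convolution of $\mu_0$ with a binomial law of variance $s^2$. Test with $s\cos\frac{x-N\rho/2}s$. Since $\cos(N^{-1/2})^N\to e^{-1/2}$, we find as $h\to0$ that
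\[
d_0(\mu_N,m(T))\ge\tfrac12\big(1-e^{-1/2}+o(1)\big)s,\qquad s=\tfrac12\sqrt T\,\frac\rho{\sqrt h}.
\]
Thus the term is sharp over the class of data we consider. Smoother data may give a better order in $\rho$.

\subsection*{What is not proved}
We do not know whether the logarithm is needed. Our scheme is not identical to that of \cite{CEJ}. There the discrete FPK equation is driven by the gradient of a mollified value function, and the control is switched off in steps with a jump. We use the minimisers of \eqref{SL}, apply the control in every step, and evaluate $L$ at a midpoint. A mollified feedback can be inserted in \eqref{dual}, and Theorem \ref{thm:main} then holds as an a posteriori bound, but we have no a priori bound for its gap. As in \cite{CEJ}, the analysis is on the whole grid, and truncation to a bounded domain is not treated.

\section{On the dependence of the optimal flow on the cost}\label{sec:cost}

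\begin{thm}\label{thm:key}
Consider the regular problem \eqref{reg} with cost $f^\lambda=f+\lambda\phi$, where
\begin{equation}\label{pert}
\nn f_2\le K,\qquad\nn\phi_1\le1,\qquad|\lambda|\,\nn\phi_2\le1 .
\end{equation}
Let $u(t,x,\lambda)$ be the solution and $X_t(x,\lambda)$ the optimal process started from $x$ at time $0$. Then
\[
\int|u_{\lambda\lambda}(0,x,\lambda)|\,dm_0(x)+\sup_{t\le T}\int\E|\partial_\lambda X_t(x,\lambda)|\,dm_0(x)\le C,
\]
where $C$ is independent of $\epsilon$ and $b$. If $X_0$ has law $m_0$, then $X_t$ has a density bounded by $C$.
\end{thm}

\begin{proof}
Write $z=(x,\lambda)$ and $\ell(t)=b(t)+\|D^2_zf^\lambda(t)\|_0$. By \eqref{pert}, $\int_0^T\ell\le C$. The noise is additive, so $X_t$ solves an ODE for each path of $Z^\epsilon$. It is therefore smooth in $z$ and a diffeomorphism in $x$. Its derivatives are bounded, by constants that may depend on the regular problem, so all local martingales below are martingales.
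\smallskip

\noindent{\bf Step 1.} (Joint semiconcavity) Fix $w=(v,v_0)\in\R^{d+1}$ and let $y=D_x\partial_wu$. Differentiating \eqref{reg} twice in the direction $w$ gives
\begin{equation}\label{hess}
\cA\,\partial_w^2u=b\big[H_{xx}v\cdot v+2H_{px}v\cdot y+H_{pp}y\cdot y\big]-\partial^2_wf^\lambda .
\end{equation}
Since $H_{pp}\ge C_H^{-1}I$, the right side is at least $-C\ell|w|^2$. By Dynkin's formula, $D^2_zu\le(\Lambda-1)I$ for some $\Lambda\le C$. Hence
\[
M:=\Lambda I-D_z^2u\ge I .
\]

\noindent{\bf Step 2.} (The minors of $M$) Let $M_{xx}$ be the upper left $d\times d$ block of $M$, and let $(Mw)_x$ be the first $d$ components of $Mw$. The Cauchy--Schwarz inequality for $M$ gives $(e\cdot(Mw)_x)^2\le(M_{xx}e\cdot e)(Mw\cdot w)$ for $e\in\rd$. Write $H_{pp}$ as a sum of matrices $e\otimes e$. Then
\[
H_{pp}(Mw)_x\cdot(Mw)_x\le\tr(H_{pp}M_{xx})\,Mw\cdot w .
\]
Since $\dv B=-b\tr H_{px}-b\tr(H_{pp}D^2u)$, we also have $0\le b\tr(H_{pp}M_{xx})\le\dv B+Cb$. Therefore
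\begin{equation}\label{minor}
bH_{pp}(Mw)_x\cdot(Mw)_x\le(\dv B+Cb)\,Mw\cdot w\qquad\text{and}\qquad\dv B\ge-Cb .
\end{equation}

\noindent{\bf Step 3.} (The Jacobian) The Jacobian $J_t=\det D_xX_t$ solves $\dot J_t=\dv B(t,X_t)J_t$ with $J_0=1$. So $J_t\ge1/C$, which gives the density bound. Next, $|X_t(x)-x-Z^\epsilon_t|\le C$ and $\omega(x)\le e^{|x-x'|}\omega(x')$. For every path of the noise we get
\begin{equation}\label{jac}
\int J_t\,dm_0\le\int\omega\big(X_t^{-1}(x')\big)\,dx'\le C\int\omega(x'-Z^\epsilon_t)\,dx'\le C .
\end{equation}

\noindent{\bf Step 4.} (The bound on $u_{\lambda\lambda}$) Take $w=(0,1)$. Then $Mw\cdot w=M_{\lambda\lambda}=\Lambda-u_{\lambda\lambda}$ and $(Mw)_x=-y$. By \eqref{hess} and \eqref{minor},
\[
\cA M_{\lambda\lambda}=-bH_{pp}y\cdot y\ge-(\dv B+Cb)M_{\lambda\lambda}.
\]
Hence $e^{C\int_0^tb}J_tM_{\lambda\lambda}(t,X_t)$ is a submartingale. Since $M_{\lambda\lambda}(T)=\Lambda$,
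\begin{equation}\label{Mll}
1\le M_{\lambda\lambda}(0,x)\le C\,\E J_T(x).
\end{equation}
The first estimate follows from \eqref{jac}.
\smallskip

\noindent{\bf Step 5.} (The bound on $\partial_\lambda X$) Let $v_t=\partial_\lambda X_t$, $w_t=(v_t,1)$, and $y_t=D_x\partial_{w_t}u(t,X_t)$. Then $v_0=0$ and $\dot v=-b(H_{px}v+H_{pp}y)$. By It\^o's formula and \eqref{hess}, the process $D^2_zu(t,X_t)w_t\cdot w_t$ has drift
\[
2y\cdot\dot v+\cA\,\partial_w^2u=b\big[H_{xx}v\cdot v-H_{pp}y\cdot y\big]-\partial_w^2f^\lambda .
\]
Consequently $Q_t:=M(t,X_t)w_t\cdot w_t$ has drift
\[
b\big[H_{pp}y\cdot y-2\Lambda H_{pp}v\cdot y\big]+O(\ell|w|^2)=bH_{pp}(\Lambda v-y)\cdot(\Lambda v-y)+O(\ell|w|^2).
\]
Now $\Lambda v-y=(Mw)_x$ and $|w|^2\le Q$. By \eqref{minor} the drift is at most $(\dv B+C\ell)Q$. So $e^{-C\int_0^t\ell}Q_t/J_t$ is a supermartingale with initial value $M_{\lambda\lambda}(0,x)$. By the Cauchy--Schwarz inequality and \eqref{Mll},
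\[
\E|v_t|\le\big(\E[Q_t/J_t]\big)^{1/2}(\E J_t)^{1/2}\le C(\E J_T+\E J_t).
\]
We integrate against $m_0$ and use \eqref{jac}.
\end{proof}

We now remove the regularisation. Let $\cK$ be the convex set of pairs $(\mu,c)\in C([0,T],P(\rd))\times\R$ such that $V(\ff)\le c+\la\ff,\mu\ra$ for all costs $\ff$. We call $\lambda\gamma\delta_\tau$ an \emph{admissible perturbation} if
\[
0<\lambda\le\tfrac12,\qquad\|\gamma\|_{C^1}\le1,\qquad\lambda\|\gamma\|_{C^2}\le1 .
\]
Any $\psi$ with $\|\psi\|_{C^1}\le1$ is within $C\lambda$ of such a $\gamma$ in the maximum norm: take $\gamma=\psi*\varrho_{C\lambda}$.

\begin{proposition}\label{prop:BR}
Let $\nn\ff_2\le K$. The FPK equation with control $\alpha=H_p(x,Du[\ff])$ has a unique solution $m[\ff]$. Let $c[\ff]=\iint L(x,\alpha)\,dm[\ff]\,dt$. Then:
\begin{itemize}
\item[(a)] $(m[\ff],c[\ff])\in\cK$ and $V(\ff)=c[\ff]+\la\ff,m[\ff]\ra$.
\item[(b)] $V(\ff+\lambda\gamma\delta_\tau)\ge V(\ff)+\lambda\int\gamma\,dm[\ff](\tau)-C\lambda^2$ for admissible perturbations.
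\item[(c)] $\dd(\mu,m[\ff])^2\le C\big(c+\la\ff,\mu\ra-V(\ff)\big)$ for all $(\mu,c)\in\cK$.
\end{itemize}
\end{proposition}

\begin{proof}
Use the approximations of Lemma \ref{lem:std}\,(b), and start the optimal processes with law $m_0$. Their laws are tight and equicontinuous in time, and have uniformly bounded densities. A subsequence converges in $C([0,T],P(\rd))$ and weak-$*$ in $L^\infty$. Since $Du^n\to Du[\ff]$ boundedly a.e., the limit solves the FPK equation. Now let $m$ be any solution and $c[\ff]$ its control cost.

(a) Let $\ff'$ be any cost and $u'=u[\ff']$. Since $\cL$ commutes with convolution, between the jump times we have
\[
(\partial_t+\cL)(u'*\varrho_r)=(H(\cdot,Du')-f')*\varrho_r .
\]
Test the FPK equation with $u'*\varrho_r$ on each of these intervals, add the results, and let $r\to0$. As $m$ has a density, dominated convergence gives
\[
c[\ff]+\la\ff',m\ra-V(\ff')=\iint\big[L(x,\alpha)+H(x,Du')-\alpha\cdot Du'\big]\,dm\,dt .
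\]
The integrand is nonnegative, and it vanishes when $\ff'=\ff$.

(b) By Theorem \ref{thm:key} and Lemma \ref{lem:std}\,(b),
\[
V(\ff+\lambda\gamma\delta_\tau)+V(\ff-\lambda\gamma\delta_\tau)-2V(\ff)\ge-C\lambda^2 .
\]
By (a), $V(\ff-\lambda\gamma\delta_\tau)\le V(\ff)-\lambda\int\gamma\,dm(\tau)$.

(c) Let $\Gamma=c+\la\ff,\mu\ra-V(\ff)$. Since $(\mu,c)\in\cK$, we have $V(\ff+\lambda\gamma\delta_\tau)\le V(\ff)+\Gamma+\lambda\int\gamma\,d\mu(\tau)$. With (b) this gives $\int\gamma\,d(m-\mu)(\tau)\le\Gamma/\lambda+C\lambda$. Hence $\dd(\mu,m)\le\Gamma/\lambda+C\lambda$ for all $\lambda\in(0,\frac12]$. Optimising in $\lambda$, and using $\dd\le2$ when $\Gamma>\frac14$, we obtain (c).

Finally, (a) and (c) show that any two solutions coincide.
\end{proof}

\begin{corollary}\label{cor:stab}
Let $\nn\ff_2,\nn{\ff'}_2\le K$. Then $\dd(m[\ff],m[\ff'])\le C\nn{\ff-\ff'}_1$. If $(u,m)$ solves \eqref{MFG}, then
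\begin{equation}\label{stab}
\dd(m[\ff],m)+\|u[\ff]-u\|_0\le C\,\nn{\,\ff-\ff[m[\ff]]\,}_1 .
\end{equation}
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:BR}\,(c) to $(m[\ff'],c[\ff'])$ with cost $\ff$, and to $(m[\ff],c[\ff])$ with cost $\ff'$. Adding, we get
\[
\dd(m[\ff],m[\ff'])^2\le C\la\ff-\ff',m[\ff']-m[\ff]\ra ,
\]
and the first claim follows. Next take $\ff'=\ff[m]$, so that $m[\ff']=m$, and write $\tilde m=m[\ff]$. By (F3), $\la\ff[\tilde m]-\ff[m],m-\tilde m\ra\le0$. Hence
\[
\dd(\tilde m,m)^2\le C\la\ff-\ff[\tilde m],m-\tilde m\ra\le C\nn{\ff-\ff[\tilde m]}_1\,\dd(\tilde m,m).
\]
The bound for $u$ follows from $\|u[\ff]-u\|_0\le\nn{\ff-\ff[m]}_0$ and (F2).
\end{proof}

\section{On the time discretisation}\label{sec:split}

Let $S_h$ be the solution operator of the problem without noise,
\[
S_hv(x)=\min_{\alpha(\cdot)}\Big\{\int_0^hL(x(t),\alpha(t))\,dt+v(x(h))\Big\},\qquad x(t)=x-\int_0^t\alpha .
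\]
For a grid cost $\fg$ and a random vector $\zeta$, we define a splitting method on $\rd$ and its mean value by
\begin{equation}\label{splitting}
v^\zeta_N=g_N,\qquad v^\zeta_k=g_k+S_hP^\zeta v^\zeta_{k+1},\qquad W(\fg)=\int v_0^{Z_h}\,dm_0 .
\end{equation}

\begin{thm}\label{thm:split}
Assume $\|f_k\|_{C^3}\le K$ for $k<N$ and $\|g\|_{C^2}\le K$. Let
\begin{equation}\label{fg}
\ff=\sum_{k<N}f_k\mathbf 1_{[t_k,t_{k+1})}\,dt+g\,\delta_T,\qquad\fg=\sum_{k<N}hf_k\,\delta_{t_k}+g\,\delta_T .
\end{equation}
\begin{itemize}
\item[(a)] $\|v_k^{Z_h}-u[\ff](t_k)\|_0\le Ch$ for all $k$.
\item[(b)] For every admissible perturbation $\lambda\gamma\delta_{t_n}$ at a grid time,
\[
\big|W(\fg+\lambda\gamma\delta_{t_n})-W(\fg)-V(\ff+\lambda\gamma\delta_{t_n})+V(\ff)\big|\le Ch\lambda\log\frac1\lambda .
\]
\end{itemize}
\end{thm}

The proof rests on a bound for the variation in time of averages along optimal paths. For a regular problem we put $p_t=Du(t,X_t)$ and $Y=(X,p)$. By \eqref{adjoint}, $p$ stays in a ball $B_R$ with $R\le C$.

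\begin{lemma}\label{lem:var}
Assume \eqref{pert} with $0<\lambda\le\frac12$. Let $Y$ and $Y'$ correspond to the costs $f$ and $f+\lambda\phi$, with the same clock, the same noise, and the same initial state of law $m_0$. Let $s_0\le\dots\le s_n$ be times in $[0,T]$, and let $\Delta_j$ denote the increment over $[s_j,s_{j+1}]$. If $\|\Phi_j\|_{C^3(\rd\times B_R)}\le K$ for all $j$, then
\begin{align}
\sum_j\big|\E\,\Delta_j\Phi_j(Y)\big|&\le C,\label{var1}\\
\sum_j\big|\E\,\Delta_j\big(\Phi_j(Y')-\Phi_j(Y)\big)\big|&\le C\lambda\log\frac1\lambda .\label{var2}
\end{align}
The bound \eqref{var1} also holds when $X$ starts from any point at any time not later than $s_0$.
\end{lemma}

\begin{proof}
Let $\E_j$ be the conditional expectation at time $s_j$.
\smallskip

\noindent{\bf Step 1.} (Increments) Define
\begin{align*}
q_j&=\int_{s_j}^{s_{j+1}}\big(1+b+\|Df\|_0+\lambda\|D\phi\|_0\big)\,dt,\\
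A_j&=q_j+|\Delta_jp|^2+|\Delta_jp'|^2+1\wedge|\Delta_jZ^\epsilon|^2 .
\end{align*}
By \eqref{adjoint}, $p$ and $p'$ are bounded martingales plus drifts whose variation on $[s_j,s_{j+1}]$ is at most $Cq_j$. With $\chi(z)=z/(1+|z|^2)$, Dynkin's formula gives $|\E\chi(Z^\epsilon_t)|+\E\big[1\wedge|Z_t^\epsilon|^2\big]\le Ct$. By orthogonality of martingale increments,
\begin{equation}\label{bmo}
0\le A_j\le C\qquad\text{and}\qquad\E_i\sum_{j\ge i}A_j\le C\quad\text{for all }i .
\end{equation}
Let $\Theta$ be a function of $(Y,Y')$ with $C^2$ norm at most $C$. Both $\Delta_jX$ and $\Delta_jX'$ equal $\Delta_jZ^\epsilon+O(q_j)$. By Taylor's formula,
\[
\Delta_j\Theta=(\Theta_x+\Theta_{x'})\cdot\chi(\Delta_jZ^\epsilon)+\Theta_p\cdot\Delta_jp+\Theta_{p'}\cdot\Delta_jp'+O(A_j),
\]
with derivatives evaluated at time $s_j$. On the event $|\Delta_jZ^\epsilon|>1$ this is trivial, since $A_j\ge1$ there. Hence
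\begin{equation}\label{incr}
|\Delta_j\Theta|^2\le CA_j,\qquad|\E_j\Delta_j\Theta|\le C\,\E_jA_j .
\end{equation}
Taking $\Theta=\Phi_j(Y)$ proves \eqref{var1}. The initial law has not been used so far.
\smallskip

\noindent{\bf Step 2.} (The difference process) The process $\bar Y=Y'-Y=(\bar X,\bar p)$ is bounded, because the noise cancels in $\bar X$. It is the sum of a martingale and $\int_0^t\pi_s\,ds$, where by \eqref{adjoint}
\[
|\pi_t|\le C\big(b+\|D^2f\|_0\big)|\bar Y_t|+\lambda\|D\phi\|_0 .
\]
Theorem \ref{thm:key} gives $\E|\bar X_t|\le C\lambda$. Since $\bar p_T=0$, we have $\E|\bar p_t|\le\E\int_t^T|\pi|$, and Gronwall's lemma gives $\E|\bar p_t|\le C\lambda$. Thus
\[
\Pi:=\int_0^T|\pi_t|\,dt\qquad\text{satisfies}\qquad\E\Pi\le C\lambda .
\]
Moreover $|\bar X_t|\le\int_0^t|\pi|$ and $|\bar p_t|\le\E[\int_t^T|\pi|\,|\,\mathcal F_t]$, so $|\bar Y_t|\le\E[\Pi\,|\,\mathcal F_t]$. Put
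\[
|y|_\lambda=(\lambda^2+|y|^2)^{1/2},\qquad a_j=\max_{i\le j}|\bar Y_{s_i}|_\lambda\le C .
\]
Doob's inequality gives $\mathbf P(a_n>s)\le C\lambda/s$, so $\E a_n\le C\lambda\log\frac1\lambda$. With $a_{-1}=A_{-1}=0$, summation by parts and \eqref{bmo} yield
\begin{equation}\label{fef}
\E\sum_ja_{j+1}A_j=\E\sum_{i\ge0}(a_i-a_{i-1})\,\E_i\!\!\sum_{j\ge i-1}\!\!A_j\le C\,\E a_n\le C\lambda\log\frac1\lambda .
\end{equation}

\noindent{\bf Step 3.} (An entropy bound) Let $\Psi(y)=|y|_\lambda\log(|y|_\lambda/\lambda)\ge0$. A direct computation shows that $D^2\Psi\ge I/|y|_\lambda$. On the range of $\bar Y$ we have $|D\Psi|\le C\log\frac1\lambda$ and $\Psi\le C|y|_\lambda\log\frac1\lambda$. Since $|\cdot|_\lambda\le a_{j+1}$ on the segment from $\bar Y_{s_j}$ to $\bar Y_{s_{j+1}}$,
\[
\frac{|\Delta_j\bar Y|^2}{2a_{j+1}}\le\Delta_j\Psi(\bar Y)-D\Psi(\bar Y_{s_j})\cdot\Delta_j\bar Y .
\]
We sum over $j$ and take expectations. The martingale part drops out, and
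\begin{equation}\label{ent}
\E\sum_j\frac{|\Delta_j\bar Y|^2}{a_{j+1}}\le C\log\frac1\lambda\,\big(\E|\bar Y_{s_n}|_\lambda+\E\Pi\big)\le C\lambda\log\frac1\lambda .
\end{equation}

\noindent{\bf Step 4.} (Conclusion) Write $\Phi_j(Y')-\Phi_j(Y)=\Theta^j\cdot\bar Y$ with $\Theta^j=\int_0^1D\Phi_j(Y+s\bar Y)\,ds$. Then \eqref{incr} applies to $\Theta^j$, and
\[
\Delta_j(\Theta^j\cdot\bar Y)=\Theta^j_{s_j}\cdot\Delta_j\bar Y+\bar Y_{s_j}\cdot\Delta_j\Theta^j+\Delta_j\Theta^j\cdot\Delta_j\bar Y .
\]
The absolute values of the expectations of the first terms sum to at most $C\E\Pi$. The expectation of the second term is bounded in absolute value by $C\E[a_jA_j]$. The third term is bounded by $Ca_{j+1}A_j+|\Delta_j\bar Y|^2/a_{j+1}$. Now \eqref{var2} follows from \eqref{fef} and \eqref{ent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
By mollification we may assume that $f_k,g,\gamma\in C_b^\infty$. For $0<r<h/4$, define two clocks
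\[
c^r=\frac hr\sum_{k<N}\mathbf 1_{[t_k,t_k+r)},\qquad b^r=\frac hr\sum_{k<N}\mathbf 1_{[t_k+r,t_k+2r)} .
\]
For $s\in[0,1]$, let $u^{s,\lambda}$ solve \eqref{reg} with clock $1-s+sb^r$ and cost
\[
(1-s+sc^r)\sum_{k<N}f_k\mathbf 1_{[t_k,t_{k+1})}+\frac gr\mathbf 1_{[T-r,T)}+\lambda\phi .
\]
Here $\phi=\frac\gamma r\mathbf 1_{[t_n,t_n+r)}$ if $n<N$, and $\phi=\frac\gamma r\mathbf 1_{[T-r,T)}$ if $n=N$. Condition \eqref{pert} holds uniformly in $s$ and $r$.

Let $\epsilon,r\to0$. For $s=0$ and $k<N$, Lemma \ref{lem:std}\,(b) shows that $u^{0,\lambda}(t_k)\to u[\ff+\lambda\gamma\delta_{t_n}](t_k)$. For $s=1$, follow the equation backwards through one time step. On $[t_k+2r,t_{k+1}]$ it is linear, and its solution operator tends to $P^{Z_h}$. On $[t_k+r,t_k+2r]$, a rescaling of time turns it into the control problem for $S_h$ with a vanishing noise. On $[t_k,t_k+r]$, in the limit, it adds the cost placed at $t_k$. The costs at $T$ are recovered in the same way from $[T-r,T]$. Each of these solution operators is nonexpansive in $\|\cdot\|_0$ and converges uniformly on bounded Lipschitz data. So $u^{1,\lambda}(t_k)$ converges uniformly to the function $v_k^{Z_h}$ for the cost $\fg+\lambda\gamma\delta_{t_n}$.

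It remains to estimate the derivative in $s$, uniformly in $\epsilon$ and $r$. On $(t_k,t_{k+1})$,
\[
\cA\,\partial_su=(b^r-1)H(x,Du)-(c^r-1)f_k .
\]
If $X$ starts at time $t_l$, Dynkin's formula gives
\begin{equation}\label{ds}
\E\,\partial_su(t_l,X_{t_l})=\sum_{k\ge l}\int_{t_k}^{t_{k+1}}\Big[(c^r-1)\,\E f_k(X_t)-(b^r-1)\,\E H(X_t,p_t)\Big]dt .
\end{equation}
The two expectations on the right are continuous in $t$ on each step. Since $b^r$ and $c^r$ have mean $1$ on each step, any continuous function $e$ satisfies
\[
\Big|\int_{t_k}^{t_{k+1}}(b^r-1)e\,dt\Big|\le h\osc_{[t_k,t_{k+1}]}e,
\]
and likewise for $c^r$. Each oscillation is the absolute value of an increment between two points of $[t_k,t_{k+1}]$. So the sum of the oscillations can be estimated by Lemma \ref{lem:var}, with $\Phi_j$ equal to $H$ or to the relevant $f_k$.

Starting from a point and using \eqref{var1}, we get $|\partial_su^{s,0}(t_l,x)|\le Ch$. Starting from $m_0$, subtracting \eqref{ds} for the parameters $\lambda$ and $0$, and using \eqref{var2}, we get
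\[
\Big|\partial_s\int\big(u^{s,\lambda}-u^{s,0}\big)(0)\,dm_0\Big|\le Ch\lambda\log\frac1\lambda .
\]
Integration over $s\in[0,1]$ and passage to the limit give (a) and (b).
\end{proof}

\section{On the space discretisation}\label{sec:space}

\begin{thm}\label{thm:space}
Let $\fg$ be a grid cost with $\nn\fg_2\le K$, and let $U=U[\fg]$. Then
\[
\sup_{k,i}|U_k(x_i)-v_k^{Z_h}(x_i)|\le C(h^2+\eta),\qquad|V_h(\fg)-W(\fg)|\le C(h^2+\eta^2).
\]
\end{thm}

The square on $\eta$ in the second estimate is essential. We first collect properties of the operators involved.

\begin{lemma}\label{lem:ops}
Let $v,v'$ be bounded by $R$, $R$-Lipschitz and $\Lambda$-semiconcave. Let $\tilde\omega\in C^1\cap L^1$ satisfy $|D\tilde\omega|\le\tilde\omega$. The constants below may depend on $R$ and $\Lambda$, except that in (a) they do not depend on $\Lambda$.
\begin{itemize}
\item[(a)] $S_hv$ is $(R+C_Hh)$-Lipschitz and $(\Lambda+Ch)$-semiconcave, and
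$(S_hv)*\varrho_r\le S_h(v*\varrho_r)+C_Hhr$.
\item[(b)] $-Ch^3\le T_hv-S_hv\le C(h^3+h\kappa^2)$.
\item[(c)] $P^{\rho\sigma}v-C\rho^2\le I[v]\le v+C\rho^2$, where $\sigma$ is uniformly distributed on $\{-1,1\}^d$.
\item[(d)] $\int|S_hv-S_hv'|\,\tilde\omega\le e^{Ch}\int|v-v'|\,\tilde\omega$.
\item[(e)] $\int|P^\zeta v-P^{\zeta'}v|\,\tilde\omega\le C\,d_*(\zeta,\zeta')\|\tilde\omega\|_{L^1}$ for any random vectors $\zeta,\zeta'$.
\end{itemize}
\end{lemma}

\begin{proof}
Minimisers for $S_hv$ exist and solve Hamilton's equations, with terminal momentum bounded by $R$, see \cite{CaS}. As $|H_x|\le C_H$, they satisfy $|\alpha|+|\dot\alpha|\le C$.

(a) Use translates of a minimising curve as competitors. For the last claim, take a minimiser for $S_h(v*\varrho_r)(x)$, translate it by $-z$, and average with respect to $\varrho_r(z)\,dz$.

(b) Suppose $|\alpha|+|\dot\alpha|\le C$, and let $\bar\alpha$ be the mean of $\alpha$ on $[0,h]$. Then $\alpha-\bar\alpha=O(h)$ has mean zero and $x(t)=x-t\bar\alpha+O(h^2)$. Taylor expansion at $(x-\frac h2\bar\alpha,\bar\alpha)$ gives
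\[
\int_0^hL(x(t),\alpha(t))\,dt=hL(x-\tfrac h2\bar\alpha,\bar\alpha)+O(h^3).
\]
The minimisers for $T_hv$ with $\mathbb A=\rd$ are bounded by coercivity. This proves (b) for $\kappa=0$. The function minimised in $T_hv$ is $Ch$-semiconcave in $\alpha$ on bounded sets. Moving a distance $C\kappa$ from its minimum point therefore raises it by at most $Ch\kappa^2$.

(c) We have $I[v](x)=\E v(x+\zeta)$, where $\zeta$ has independent centred components with values in $[-\rho,\rho]$. The function $\psi(z)=v(x+z)-\frac\Lambda2|z|^2$ is concave. Jensen's inequality gives $\E\psi(\zeta)\le\psi(0)$, which is the upper bound. On $[-\rho,\rho]^d$, the function $\psi$ lies above the multilinear interpolant of its values at the corners. The mean of this interpolant at $\zeta$ is $\E\psi(\rho\sigma)$, and the lower bound follows.

(d) This is the $L^1$ stability of \cite{LT}. Mollify $v$ and $v'$, and let $w,w'$ solve $w_t+\epsilon\Delta w-H(x,Dw)=0$ on $[0,h]$ with these terminal data. They are uniformly Lipschitz and semiconcave, as in \eqref{adjoint}. Their difference $\bar w$ satisfies
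\[
|\bar w|_t+\epsilon\Delta|\bar w|-\bar B\cdot D|\bar w|\ge0,\qquad\bar B=\int_0^1H_p(x,Dw'+sD\bar w)\,ds,
\]
where $|\bar B|\le C$ and $\dv\bar B\le C$. Integration against $\tilde\omega$ gives $\frac d{dt}\int|\bar w|\tilde\omega\ge-C\int|\bar w|\tilde\omega-C\epsilon\|\tilde\omega\|_{L^1}$. Apply Gronwall's lemma and remove the approximations.

(e) We may assume that $v$ is smooth. Semiconcavity gives $|D^2v|\le C-\Delta v$. For every $y\in\rd$, integration by parts then shows that $\int|D^2v(x+y)|\,\tilde\omega(x)\,dx\le C\|\tilde\omega\|_{L^1}$. Let $\varsigma$ be the sign of $P^\zeta v-P^{\zeta'}v$, and put $\psi(y)=\int v(x+y)\varsigma(x)\tilde\omega(x)\,dx$. Then $\|\psi\|_{C^2}\le C\|\tilde\omega\|_{L^1}$, and the left side of (e) equals $\E\psi(\zeta)-\E\psi(\zeta')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
By Lemma \ref{lem:ops}\,(a), the functions $v_k^\zeta$ are bounded, Lipschitz and semiconcave, uniformly in $k$, $h$ and $\zeta$. The operators $I$, $P^\zeta$, $S_h$ and $T_h$ are monotone and commute with the addition of constants.
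\smallskip

\noindent{\bf Step 1.} (Trapping the scheme) Let $\xi^+=\xi+\rho\sigma$ with $\sigma$ independent of $\xi$. By Lemma \ref{lem:ops}\,(b) and (c),
\begin{align*}
T_hP^\xi I[v^\xi_{k+1}]&\le S_hP^\xi v_{k+1}^\xi+Ch(h^2+\eta^2),\\
T_hP^\xi I[v^{\xi^+}_{k+1}]&\ge S_hP^{\xi^+}v^{\xi^+}_{k+1}-Ch(h^2+\eta^2).
\end{align*}
Backward induction gives, at all grid points,
\begin{equation}\label{trap}
v_k^{\xi^+}-C(h^2+\eta^2)\le U_k\le v_k^\xi+C(h^2+\eta^2).
\end{equation}
Both $\zeta=\xi$ and $\zeta=\xi^+$ satisfy $d_*(\zeta,Z_h)\le Ch\eta^2$. Below, $\zeta$ is either of them, and $v_k=v_k^{Z_h}$.
\smallskip

\noindent{\bf Step 2.} (Maximum norm) Let $\tilde v_k=v_k^\zeta*\varrho_\eta$, so that $\|\tilde v_k\|_{C^2}\le C/\eta$. By Lemma \ref{lem:ops}\,(a),
\[
\tilde v_k\le g_k+\eta\|Dg_k\|_0+S_hP^\zeta\tilde v_{k+1}+Ch\eta\le g_k+S_hP^{Z_h}\tilde v_{k+1}+\eta\|Dg_k\|_0+Ch\eta .
\]
By induction $\tilde v_k\le v_k+C\eta$, and hence $v_k^\zeta\le v_k+C\eta$. The roles of $\zeta$ and $Z_h$ can be exchanged. With \eqref{trap} this proves the first estimate.
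\smallskip

\noindent{\bf Step 3.} (Mean values) Let $\omega_k=\E\,\omega(\cdot-Z_{t_k})$. Then $|D\omega_k|\le\omega_k$ and $\|\omega_k\|_{L^1}=\|\omega\|_{L^1}$. Moreover $\int|P^{Z_h}\psi|\,\omega_k\le\int|\psi|\,\omega_{k+1}$ for bounded $\psi$. By Lemma \ref{lem:ops}\,(d) and (e),
\[
\int|v_k^\zeta-v_k|\,\omega_k\le e^{Ch}\Big(\int|v^\zeta_{k+1}-v_{k+1}|\,\omega_{k+1}+Ch\eta^2\Big).
\]
Thus $\int|v_0^\zeta-v_0|\,dm_0\le C\eta^2$. Finally, Lemma \ref{lem:ops}\,(c) and (e) give $\int|I[v_0^\zeta]-v_0^\zeta|\,dm_0\le C\rho^2$. Interpolating \eqref{trap} for $k=0$ and integrating against $m_0$, we obtain the second estimate.
\end{proof}

\section{Proof of convergence -- Theorems \ref{thm:main} and \ref{thm:iter}}\label{sec:proof}

Let $\cE=h\log\frac1h+\eta$.
\smallskip

\noindent{\bf Step 1.} (Discrete flows with a small gap) Let $\ff$ and $\fg$ be as in \eqref{fg}. Let $(\mu,c)\in\cK_h$ and $\Gamma=c+\la\fg,\mu\ra-V_h(\fg)$. We claim that
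\begin{equation}\label{growth}
\max_kd_0\big(\mu_k,m[\ff](t_k)\big)\le C\big(\sqrt\Gamma+\cE\big).
\end{equation}
Put $\lambda=\sqrt\Gamma+h+\eta$. Since $d_0\le2$, we may assume $\lambda\le\frac12$. Let $\lambda\gamma\delta_{t_k}$ be an admissible perturbation. We use in turn \eqref{dverif}, Theorem \ref{thm:space}, Theorem \ref{thm:split}\,(b) and Proposition \ref{prop:BR}\,(b):
\begin{align*}
\Gamma+\lambda\int\gamma\,d\mu_k&\ge V_h(\fg+\lambda\gamma\delta_{t_k})-V_h(\fg)\\
&\ge W(\fg+\lambda\gamma\delta_{t_k})-W(\fg)-C\lambda^2\\
&\ge V(\ff+\lambda\gamma\delta_{t_k})-V(\ff)-C\lambda^2-Ch\lambda\log\tfrac1h\\
&\ge\lambda\int\gamma\,dm[\ff](t_k)-C\lambda^2-Ch\lambda\log\tfrac1h .
\end{align*}
Divide by $\lambda$. Every test function for $d_0$ is within $C\lambda$ of an admissible $\gamma$, so \eqref{growth} follows.
\smallskip

\noindent{\bf Step 2.} (Proof of Theorem \ref{thm:iter}) Write $\fg^n=\fg[\mu^n]$ and $\Gamma_n=\Gamma(\mu^n,c^n)$. By (F1), these costs have the form \eqref{fg}. A best response has gap zero, so \eqref{growth} and the triangle inequality give
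\begin{equation}\label{growth2}
\dd(\mu,\hat\mu^n)\le C\Big(\big(c+\la\fg^n,\mu\ra-V_h(\fg^n)\big)^{1/2}+\cE\Big)\qquad\text{for all }(\mu,c)\in\cK_h .
\end{equation}
In particular $D_n:=\dd(\mu^n,\hat\mu^n)\le C(\sqrt{\Gamma_n}+\cE)$. Let $\bar\fg=\fg^{n+1}-\fg^n$. By (F2), $\nn{\bar\fg}_1\le C\theta D_n$.

From \eqref{dverif} we have $V_h(\fg^{n+1})\ge V_h(\fg^n)+\la\bar\fg,\hat\mu^{n+1}\ra$. From \eqref{iter} we have $c^{n+1}+\la\fg^n,\mu^{n+1}\ra-V_h(\fg^n)=(1-\theta)\Gamma_n$. Hence
\[
\Gamma_{n+1}\le(1-\theta)\Gamma_n+\la\bar\fg,\mu^{n+1}-\hat\mu^n\ra+R_n,\qquad R_n:=\la\bar\fg,\hat\mu^n-\hat\mu^{n+1}\ra .
\]
The middle term is nonpositive by (F3), since $\mu^{n+1}-\hat\mu^n=-\frac{1-\theta}\theta(\mu^{n+1}-\mu^n)$. The number $R_n$ is the sum of two gaps: that of $\hat\mu^{n+1}$ for the cost $\fg^n$, and that of $\hat\mu^n$ for the cost $\fg^{n+1}$. So \eqref{growth2} gives $R_n\le C\theta D_n(\sqrt{R_n}+\cE)$. By Young's inequality,
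\[
R_n\le C(\theta^2D_n^2+\theta D_n\cE)\le\Big(C\theta^2+\frac\theta4\Big)\Gamma_n+C\theta\cE^2 .
\]
For $\theta\le\theta_0$ we obtain $\Gamma_{n+1}\le(1-\frac\theta2)\Gamma_n+C\theta\cE^2$. Since $\Gamma_0\le C$, Theorem \ref{thm:iter} follows.
\smallskip

\noindent{\bf Step 3.} (Proof of Theorem \ref{thm:main}\,(i)) Run the same iteration in $\cK$, with costs $\ff[\mu^n]$ and best responses $(m[\ff[\mu^n]],c[\ff[\mu^n]])$. By Proposition \ref{prop:BR}\,(c), the analogue of \eqref{growth2} holds with $\cE=0$. Step 2 then shows that $\Gamma_n$ and $D_n$ decay geometrically. As $\dd(\mu^{n+1},\mu^n)=\theta D_n$, the sequence $\mu^n$ converges in $C([0,T],P(\rd))$ to some $m$. By (F2) and the first part of Corollary \ref{cor:stab}, $m=m[\ff[m]]$. Thus $(u[\ff[m]],m)$ solves \eqref{MFG}. If $(u',m')$ is another solution, then \eqref{stab} with $\ff=\ff[m']$ gives $(u',m')=(u,m)$.
\smallskip

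\noindent{\bf Step 4.} (Proof of Theorem \ref{thm:main}\,(ii)) Let $\Gamma=\Gamma(\mu,c)$. Take $f_k=F(\cdot,\mu_k)$ and $g=G(\cdot,\mu_N)$ in \eqref{fg}, so that $\fg=\fg[\mu]$. Put $\tilde m=m[\ff]$. By \eqref{growth} and \eqref{timereg},
\[
d_0(\mu_k,\tilde m(t_k))+\sup_{t\in[t_k,t_{k+1}]\cap[0,T]}d_*(\mu_k,\tilde m(t))\le C\big(\sqrt\Gamma+\cE\big).
\]
By (F2), $\nn{\ff-\ff[\tilde m]}_1\le C(\sqrt\Gamma+\cE)$. The stability estimate \eqref{stab} now gives
\[
\dd(\tilde m,m)+\|u[\ff]-u\|_0\le C\big(\sqrt\Gamma+\cE\big).
\]
Finally, $|U_k(x_i)-u[\ff](t_k,x_i)|\le C(h+\eta)$ by Theorems \ref{thm:split}\,(a) and \ref{thm:space}. The triangle inequality completes the proof. \qed

\end{document}
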